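\documentclass[12pt]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{theorem}{\bf Theorem}[section]
\newtheorem{lemma}[theorem]{\bf Lemma}

\def\R{\mathbb{R}}
\DeclareMathOperator{\Crit}{Crit}
\DeclareMathOperator{\Hess}{Hess}

\title[Mare's connectivity theorem]{A short proof of Mare's connectivity theorem for isoparametric submanifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\mu$ be the orthogonal projection of a compact isoparametric submanifold to one of its normal spaces. Mare proved that if no multiplicity equals $1$, then for every value $a$ of $\mu$ the function $\|\mu-a\|^2$ is minimally degenerate and the level $\mu^{-1}(a)$ is connected. We give short proofs of both statements. Connectedness is obtained independently of minimal degeneracy, from one Hessian computation and classical Morse theory. Kirwan's stratification, the slice theorem, the Weyl group and the convexity theorem are not needed.
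\end{abstract}

\maketitle

\section{Introduction}

The moment map of a Hamiltonian torus action on a closed connected symplectic manifold has convex image, by Atiyah [A] and Guillemin and Sternberg [GS], and connected levels, by [A]. Both facts have counterparts in submanifold geometry. Let $M^n\subset \R^{n+k}$ be an isoparametric submanifold, always understood to be compact and connected. Fix $q\in M$, denote by $P:\R^{n+k}\to\nu_q(M)$ the orthogonal projection onto the normal space at $q$, and put $\mu=P|_M$. Terng [T2] showed that $\mu(M)$ is a convex polytope. The levels of $\mu$ can be disconnected, as one sees when $M$ is a circle in the plane. Mare found that this can only happen if some multiplicity equals $1$.

\begin{theorem}\label{main} {\rm (Mare [M1, Theorem 1.2])} Suppose that every multiplicity of $M$ is at least $2$, and let $a\in\mu(M)$. Then:

(i) the function $f=\|\mu-a\|^2$ on $M$ is minimally degenerate in Kirwan's sense (see section \ref{three});

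(ii) the set $\mu^{-1}(a)$ is connected.
\end{theorem}

The purpose of this note is to give a simpler proof.

\medskip

\noindent{\bf Remarks.} (a) The proof of (i) in [M1] uses the slice theorem, the description of the critical sets of height functions in terms of the Weyl group, Terng's convexity theorem, and stable manifolds. Point (ii) is then deduced from (i) by the theory in [K, chapter 10]: for a suitable metric, the gradient flow of a minimally degenerate function has smooth strata, and these have the same \v{C}ech cohomology as the critical sets. We know of no other proof of the theorem. It is applied to quaternionic frames by Needham and Shonkwiler [NS]. The later connectivity results for real Grassmannians and flag manifolds in [M2] and [M3] also go through a stratification.

(b) Our proof uses none of the tools just listed. For (ii) we only check that each critical point of $f$ is a local minimum or has index at least $2$. This alone forces the minimum set to be connected, however degenerate $f$ may be (Lemma \ref{morse}). For (i) we identify the critical sets of $f$ as the minimum sets of its restrictions to finitely many submanifolds.

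(c) Several ideas are borrowed. Studying $f$ by comparison with height functions is the method of Kirwan [K] and Mare [M1], and our minimizing manifolds are local substitutes for theirs. The orthogonality in Lemma \ref{height}(b) is [M1, Lemma 4.1(e)], of which we give a different proof. For Morse--Bott functions, Lemma \ref{morse} is part of Atiyah's argument in [A]. The perturbation in its proof comes from Milnor's account of Bott periodicity [Mi, \S 22], where the minimum set is assumed to be a manifold.

\section{Height functions on isoparametric submanifolds}

A submanifold is {\it isoparametric} if each normal vector extends to a global parallel normal field, and the shape operator $A_\xi$ of each such field $\xi$ has constant eigenvalues. We need three textbook facts about a compact connected isoparametric submanifold $M$, valid for arbitrary multiplicities (see [T1] or [PT, chapter 6]).

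\begin{itemize}
\item[(F1)] There are an orthogonal splitting $TM=E_1\oplus\dots\oplus E_r$ into subbundles and parallel normal fields $\eta_1,\dots,\eta_r$ such that, for $\xi$ parallel, $A_\xi$ acts on $E_i$ as the constant $\langle\xi,\eta_i\rangle$. The $\eta_i$ are distinct, and the ranks of the $E_i$ are the {\it multiplicities}.
\item[(F2)] $M$ lies in a round sphere.
\end{itemize}

A translation of $M$ changes $\mu$ by a constant, so we may centre this sphere at $0$. The position vector is then a parallel normal field with shape operator $-I$. Hence the {\it parallel manifolds} of $M$, focal ones included, are the images $\xi(M)$ of the parallel normal fields, regarded as maps $\xi:M\to\R^{n+k}$. Note that $d\xi=-A_\xi$.

\begin{itemize}
\item[(F3)] Each $\xi(M)$ is a submanifold, and $\xi:M\to\xi(M)$ is a submersion. Two parallel manifolds which meet are equal.
\end{itemize}

For $b\in\R^{n+k}$ define $h_b:M\to\R$ by $h_b(y)=\langle b,y\rangle$. A point $x$ is critical for $h_b$ exactly when $b\in\nu_x(M)$. In that case let $\xi$ be the parallel normal field with $\xi(x)=b$. The Hessian of $h_b$ at $x$ is $A_{\xi(x)}$. Grouping the $E_i$ according to the sign of $\langle\xi,\eta_i\rangle$, we get a splitting
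$$TM=E_-\oplus E_0\oplus E_+$$
over the whole of $M$. Finally, let $S$ be the connected component of $x$ in $\xi^{-1}(b)$. We call it the {\it slice} of the pair $(b,x)$. Replacing $x$ by another point of $S$ does not change $\xi$, the splitting, or $S$.

\begin{lemma}\label{height}
(a) $S$ is a compact submanifold with $TS=E_0|_S$, and is a component of $\Crit(h_b)$. If $E_-=0$, then $x$ is a local minimum of $h_b$.

(b) If $b\in\nu_q(M)$, then $E_-(y)\oplus E_+(y)$ is orthogonal to $\nu_q(M)$ for all $y\in S$. Moreover, $h_q$ is a Morse function.

(c) The pairs $(b,x)$ with $b\in\nu_q(M)$ and $x\in\Crit(h_b)$ have only finitely many different slices.
\end{lemma}

\begin{proof}
(a) The map $\xi$ has constant rank and $\ker d\xi=E_0$, so $S$ is a compact submanifold and a leaf of $E_0$. Its points are critical for $h_b$, and the Hessian $A_\xi$ is nondegenerate in the directions normal to $S$. By the Morse--Bott lemma, around each point of $S$ there are coordinates $(s,u,w)$ in which $S=\{u=0,\ w=0\}$ and $h_b=h_b(x)+\|u\|^2-\|w\|^2$, where the number of coordinates $w$ is the rank of $E_-$. The remaining claims follow.

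(b) At any critical point $y$ of $h_b$, the image of the Hessian is $d\xi(T_yM)$, where $\xi$ is the parallel field with $\xi(y)=b$. By (F3), this is the tangent space at $b$ to the only parallel manifold through $b$. So {\it the image of the Hessian is the same subspace of $\R^{n+k}$ at all critical points of $h_b$}. At $y\in S$ it is $E_-(y)\oplus E_+(y)$. If $b\in\nu_q(M)$, then $q$ is a critical point too, so this subspace lies in $T_qM$. For $b=q$ the Hessian at $q$ is $-I$, so it has rank $n$ at every critical point.

(c) Let $y$ be a minimum point of $h_q|_S$. The vector $q\in\nu_q(M)$ is orthogonal to $T_yS=E_0(y)$, and by (b) to $E_-(y)\oplus E_+(y)$. Thus $y$ belongs to the finite set $\Crit(h_q)$. Now $S$ is the leaf of $E_0$ through $y$, and there are at most $2^r$ possibilities for $E_0$.
\end{proof}

\section{Functions with degenerate critical points}\label{three}

Let $f$ be a smooth function on a closed connected manifold $X$. The {\it index} of a critical point, degenerate or not, is the number of negative eigenvalues of the Hessian, counted with multiplicity. We first recall the notion from [K, chapter 10] which occurs in Theorem \ref{main}.

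\medskip

\noindent{\bf Definition.} {\it The function $f$ is {\rm minimally degenerate} if $\Crit(f)$ can be partitioned into finitely many closed sets, each set $C$ of the partition lying in a (locally closed) submanifold $Y\subset X$ such that
\begin{itemize}
\item[(D1)] $f|_Y$ attains its minimum precisely on $C$;
\item[(D2)] for $x\in C$, the form $\Hess_x(f)$ is positive semidefinite on $T_xY$ and on no larger subspace of $T_xX$;
\item[(D3)] the normal bundle of $Y$ in $X$ is orientable.
\end{itemize}}

The next lemma takes the place of Kirwan's stratification. It does not assume minimal degeneracy.

\begin{lemma}\label{morse}
Suppose that every critical point of $f$ is a local minimum or has index at least $2$. Then all local minima of $f$ are global, and they form a connected set.
\end{lemma}

\begin{proof}
Fix a Riemannian metric, so that Hessians are defined everywhere. The condition
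\begin{equation}\tag{$*$}
df_x\ne0\quad\text{or}\quad \Hess_x(f)\text{ has at least two negative eigenvalues}
\end{equation}
is an open condition on the $2$-jet of $f$ at $x$. By hypothesis it fails exactly on the set $L$ of local minima. Hence $L$ is compact. Put $c=\max_L f$.

Let $\epsilon>0$. Condition $(*)$ holds on the compact set $\{f\ge c+\epsilon\}$. Morse functions are $C^2$-dense [Mi, Corollary 6.8], so there is a Morse function $g$ with $|g-f|<\epsilon$ which also satisfies $(*)$ on that set. Choose a regular value $t\in(c+2\epsilon,c+3\epsilon)$ of $g$ and put $X_\epsilon=\{g\le t\}$. Then
\begin{equation}\label{nest}
\{f\le c+\epsilon\}\subset X_\epsilon\subset\{f\le c+4\epsilon\}.
\end{equation}
The critical points of $g$ outside $X_\epsilon$ have index at least $2$. So up to homotopy $X$ is obtained from $X_\epsilon$ by attaching cells of dimension at least $2$ (see [Mi, \S 3]). Such a cell has connected boundary, and attaching it does not change the number of components. Therefore $X_\epsilon$ is connected. By (\ref{nest}), the compact connected sets $X_{4^{-j}}$, $j\ge1$, decrease to $\{f\le c\}$, which is consequently connected.

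The nonempty closed set $L\cap f^{-1}(c)$ is open in $\{f\le c\}$. Indeed, each of its points has an open neighbourhood $U$ on which $f\ge c$, and every point of $U\cap\{f\le c\}$ is then a local minimum with value $c$. Hence $L\cap f^{-1}(c)=\{f\le c\}$. As $L\subset\{f\le c\}$, this gives $c=\min f$ and $L=\{f\le c\}$.
\end{proof}

\section{Proof of Theorem \ref{main}}

We return to $f=\|\mu-a\|^2$. Take $x\in M$ and put $b=\mu(x)-a\in\nu_q(M)$. Expanding $f(y)=\|b+P(y-x)\|^2$, we obtain
\begin{equation}\label{expand}
f(y)-f(x)=2\bigl(h_b(y)-h_b(x)\bigr)+\|P(y-x)\|^2,\qquad y\in M.
\end{equation}
So $x$ is critical for $f$ if and only if it is critical for $h_b$. Assume from now on that this is the case, and let $\xi$, $E_-$, $E_0$, $E_+$ and $S$ belong to the pair $(b,x)$.

\begin{lemma}\label{hess}
$\Hess_x(f)$ is negative definite on $E_-(x)$ and positive semidefinite on $E_0(x)\oplus E_+(x)$.
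\end{lemma}

\begin{proof}
By (\ref{expand}) we have $\Hess_x(f)(v,v)=2\langle A_\xi v,v\rangle+2\|Pv\|^2$. By Lemma \ref{height}(b), $P$ vanishes on $E_-(x)$.
\end{proof}

\noindent{\it Proof of Theorem \ref{main}(ii).} If $E_-\ne0$, then its rank is at least $2$, being a sum of multiplicities. So $f$ has index at least $2$ at $x$. If $E_-=0$, then $x$ is a local minimum of $h_b$ by Lemma \ref{height}(a), hence of $f$ by (\ref{expand}). Lemma \ref{morse} now shows that the minimum set of $f$, which is $\mu^{-1}(a)$, is connected. \hfill$\square$

\medskip

\noindent{\it Proof of Theorem \ref{main}(i).} To the critical point $x$ we attach the closed set
$$C=\{y\in S:\mu(y)=\mu(x)\}.$$
Any $y\in C$ satisfies $\mu(y)-a=b$ and is critical for $h_b$. So it is critical for $f$, and it gives the same $b$, $\xi$, $S$ and $C$ as $x$. Thus the sets $C$ partition $\Crit(f)$. Since $h_b$ is constant on $S$, equation (\ref{expand}) shows that $C$ is the minimum set of $f|_S$. It is therefore determined by $S$, and the partition is finite by Lemma \ref{height}(c).

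Using the exponential map of $M$, put
$$Y=\{\exp_y(v): y\in S,\ v\in E_+(y),\ \|v\|<\delta\}.$$
For small $\delta>0$, the tubular neighbourhood theorem shows that $Y$ is a submanifold which deformation retracts onto $S$, with $TY|_S=(E_0\oplus E_+)|_S$. We check the three conditions.

(D1) Uniformly in $y\in S$ we have
$$h_b(\exp_y v)=h_b(x)+\tfrac12\langle A_\xi v,v\rangle+O(\|v\|^3).$$
So $h_b>h_b(x)$ on $Y\setminus S$ if $\delta$ is small. By (\ref{expand}), $f\ge f(x)$ on $Y$, with equality precisely on $C$.

(D2) This follows from Lemma \ref{hess}, since a subspace of $T_xM$ which properly contains $T_xY$ contains a nonzero vector of $E_-(x)$.

(D3) The indices of the Morse function $h_q$ are sums of multiplicities. Hence the connected manifold $M$ has the homotopy type of a CW complex without $1$-cells [Mi, Theorem 3.5], and is simply connected. It follows that the bundle $E_-$ over $M$ is orientable. The normal bundle of $Y$ restricts to $E_-|_S$ on the deformation retract $S$, so it is orientable too. \hfill$\square$

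\medskip

The proof is complete. We add two comments which it does not depend on.

\medskip

\noindent{\bf Remarks.} (a) Under our hypothesis, the last assertion of (F3) can itself be deduced quickly from Lemma \ref{morse}. One uses the basic fact that the leaf of $E_i$ through $x$ is a round sphere centred at $x+\eta_i(x)/\|\eta_i\|^2$ (see [PT, chapter 6]). The antipodal map $\phi_i(x)=x+2\eta_i(x)/\|\eta_i\|^2$ is an involution of $M$ with $d\phi_i(T_xM)\subset T_xM$, so that $T_{\phi_i(x)}M=T_xM$. Thus, if $\xi$ is a parallel normal field with $\xi(x)=b$, then $\xi\circ\phi_i$ is a parallel normal field with the same image, and it takes the value $b$ at $\phi_i(x)$. When $\langle\xi,\eta_i\rangle<0$, passing from $(\xi,x)$ to $(\xi\circ\phi_i,\phi_i(x))$ lowers $h_b(x)$. The Morse--Bott function $h_b$ has finitely many critical values, so after finitely many steps $E_-=0$ and $x$ is a local minimum. By Lemma \ref{height}(a), whose proof does not use (F3), and Lemma \ref{morse}, all local minima of $h_b$ lie in a single slice. So the final field, and with it $\xi(M)$, depends only on $b$.

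(b) It is remarked in [M1] that (ii) also holds for a parallel manifold $N=\zeta(M)$, and this is the version used in [NS]. Our argument covers it. Let $z$ be a critical point of $\|P-a\|^2$ on $N$ and put $b=Pz-a$, so that $b\perp T_zN$. Choose a minimum point $x$ of $h_b$ on the fibre $\zeta^{-1}(z)$. Since $T_xM=T_zN\oplus\ker d\zeta_x$, we have $b\in\nu_x(M)$. Let $\xi$ and $S$ belong to $(b,x)$. The space $T_zN$ is the sum of the $E_i(x)$ with $\langle\zeta,\eta_i\rangle\ne0$, and on these the Hessian of the height function $\langle b,\cdot\rangle|_N$ acts as $-\langle\xi,\eta_i\rangle/\langle\zeta,\eta_i\rangle$. Its negative space is therefore annihilated by $P$, and is zero or has dimension at least $2$. Its kernel is $d\zeta(T_xS)$, where $\zeta|_S$ has constant rank and maps $S$ to critical points. So if the negative space is zero, $z$ is a local minimum of the height function by the Morse--Bott lemma. Equation (\ref{expand}) holds on $N$ as well, and Lemma \ref{morse} applies as before.

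\end{document}
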